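# Logarithmic heating and long-lived order in the resonantly driven large $N$ non-linear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ordered phase of the large $N$ non-linear sigma model in $d\ge2$, with the inverse coupling $1/g$ modulated at small amplitude $\epsilon$ in resonance with pairs of Goldstone modes. The golden rule suggests that order is lost in a time $\epsilon^{-2}$. We prove from the saddle point equations that it survives at least until $\exp(c\,\epsilon^{-1/5})$, for every mean coupling below the critical one. At late times in this window, the largest energy absorbed up to time $t$ lies between $c\,\epsilon\ln^{1/2}t$ and $C\epsilon\ln^3t$. We also show that the order parameter synchronizes with the drive in two stages. Linear response holds for $t\ll1/\epsilon$. For $t\gg 1/\epsilon$ the Goldstone modes screen the drive, and the response of $\ln\rho$ to $\ln g$ takes the universal value $1/2$.

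## I. Introduction

A closed many-body system under a periodic drive usually heats up and loses its order. General theorems on slow heating require a high frequency, or some other condition that excludes resonances [1]. A magnet with a broken continuous symmetry has no such protection, since any frequency below twice the bandwidth creates Goldstone pairs. For drive amplitude $\epsilon$, the golden rule gives a heating rate of order $\epsilon^2$.

The large $N$ limit allows one to go beyond this estimate. The Keldysh equations of the non-linear sigma model with a time-dependent coupling were studied in the paramagnetic phase in Ref. [2]. Gemsheim, Mandal, Sengupta and Wang [3] treated the ordered phase numerically for $g<g_c/2$, and found that the magnetization $\rho(t)$ synchronizes with a periodic drive at short times. For the soft-spin $O(N)$ model, Chandran and Sondhi [4] used numerics and an effective Mathieu equation to argue that a resonant drive eventually destroys the order, at finite energy density. Later work added $1/N$ corrections [5] or a bath [6]. The undriven equations are integrable [7], but the drive breaks their conservation laws. To our knowledge, no bound on the lifetime of the resonantly driven ordered state has been derived.

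This paper contains three results. First, order survives for a time that is stretched-exponential in $1/\epsilon$, and the absorbed energy is at most $C\epsilon\ln^3(e+\epsilon t)$. This holds anywhere in the ordered phase, and also for quasiperiodic drives. Second, heating by a monochromatic drive does not saturate in this window: it reaches at least $c\,\epsilon\sqrt{\ln t}$. Third, we obtain the amplitude and phase of the transient synchronization, and show that it ends at $t\sim1/\epsilon$. It gives way to a different locked motion, which for a slow drive has the opposite phase.

Several ingredients have precedents. Cancellation of a pump by the pairs it creates is the central idea of the S-theory of damped spin waves [8]. The sum rule we use is the known nonlinear Plancherel identity [9]. Bessonov and Denisov [10] showed that the associated entropy controls the oscillation of the coefficients of a differential equation. Our dyadic estimates are modelled on Ref. [11], and the vector $\mathbf L$ below is a form of the Lax matrix of the Neumann system [12].

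Section II derives the equations and two estimates on their solutions. Section III states and proves the results, and Sec. IV discusses their scope.

## II. General formalism

### A. Driven dynamics in the ferromagnetic phase

The action is

$$\int d^dx\,dt\,\Big[\frac{N}{2g(t)}(\partial_\mu\boldsymbol\phi)^2+\lambda(\boldsymbol\phi^2-1)\Big].\tag{2.1}$$

Put $S=1/g$ and $\sigma=\rho/\sqrt g$. The field $\boldsymbol\phi/\sqrt g$ has squared length $S$ and a time-independent kinetic term, because the terms containing $\dot g$ are field independent on the constraint surface. The saddle point equations are therefore

$$\ddot\sigma+\Sigma\sigma=0,\qquad \ddot f_k+(k^2+\Sigma)f_k=0,\qquad \sigma^2+\langle|f_k|^2\rangle=S,\tag{2.2}$$

where

$$\langle F\rangle=\int_{k<\Lambda}\frac{d^dk}{(2\pi)^d}\frac{F_k}{2k}=c_d\int_0^\Lambda F_k\,k^{d-2}dk .$$

The critical coupling is given by $1/g_c=S_c=\langle1\rangle$. We start in the ground state: $f_k=1$, $\dot f_k=-ik$, $\sigma=\sigma_0=\sqrt{S(0)-S_c}$ and $\dot\sigma=\dot S=0$.

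In the notation of Ref. [3], $|f_k|^2=k/\Omega_k$. That reference closes the equations with $\ddot\rho=\Sigma\rho$. The action gives the first of Eqs. (2.2) instead, which has the opposite sign and retains the derivatives of $g$. It is the $k=0$ mode equation, as $O(N)$ symmetry requires.

Equations (2.2) have a unique global solution for every positive $C^2$ drive. To see this, regard $x=(\sigma,f)$ as a vector in a real Hilbert space, and set $\Sigma=(|\dot x|^2-\langle k^2|f|^2\rangle-\ddot S/2)/|x|^2$. This gives a locally Lipschitz equation which preserves $|x|^2=S$. The quantity $E=\frac12(|\dot x|^2+\langle k^2|f|^2\rangle)$ obeys $\dot E=-\Sigma\dot S/2$, with $|\Sigma|\le(2E+|\ddot S|/2)/S$. Gronwall's inequality then excludes blow-up.

We consider drives

$$S=\bar S+\sum_{j=1}^Mh_j(t)+R(t),\qquad h_j=\epsilon_j\cos(\omega_jt+\vartheta_j),\tag{2.3}$$

with $\bar S>S_c$, $|\epsilon_j|\le\epsilon$ and $0<k_j\equiv\omega_j/2<\Lambda$. The remainder may vanish. We assume that $R,\dot R,\ddot R$ have supremum and $L^2$ norms at most $\epsilon$ on the time interval considered. Throughout, $\epsilon$ is sufficiently small. The positive constants $c,C$ may depend on $d,\Lambda,\omega_j$ and, locally uniformly, on $\bar S$. They never depend on $\epsilon$ or $t$.

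While $\sigma>0$, define

$$a=\frac{\dot\sigma}{\sigma}=\frac{\dot\rho}{\rho}-\frac{\dot g}{2g},\qquad A(t)=\int_0^ta^2ds,$$

so that $\Sigma=-\dot a-a^2$. With $p=(\dot f-af)/k$, introduce the pseudospin $\mathbf P_k=(X,Y,Z)$ by $Z+X=|f|^2$, $Z-X=|p|^2$ and $Y=\mathrm{Re}\,f\bar p$. It starts at $\mathbf e_z$ and obeys $\dot{\mathbf P}_k=\mathsf G_k\mathbf P_k$, that is,

$$\dot X=2aZ+2kY,\qquad\dot Y=-2kX,\qquad\dot Z=2aX.\tag{2.4}$$

Thus $Z^2-X^2-Y^2=1$. Write $Z=1+2n_k$, $W=\langle2k^2n_k\rangle$ and $y=\langle kY\rangle$. Differentiating the constraint gives

$$\dot S=2aS+2y.\tag{2.5}$$

The energy absorbed per unit volume and per component is

$$Q=E-\frac{\dot S^2}{8S}-\langle k^2\rangle=W-\frac{y^2}{2S}.$$

Since $Y^2=4n|f|^2-(|f|^2-1)^2$, the Cauchy–Schwarz inequality yields

$$\langle k|Y|\rangle^2\le2(S-\sigma^2)W,\qquad \rho^2W\le Q\le W.\tag{2.6}$$

For $W\le1$, Eqs. (2.4)–(2.6) imply $|a|\le C(\epsilon+\sqrt W)$ and $|\dot a|\le C$. Integrating $\dot E$ by parts gives

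$$Q(t)=\frac{a\dot S}2-\frac{\dot S^2}{8S}+\frac12\int_0^t(a^2\dot S-a\ddot S)\,ds.\tag{2.7}$$

Finally, Eqs. (2.4) and (2.5) show that $\Xi=\sigma^2(S-\langle Z-X\rangle)$ satisfies $\dot\Xi=2\sigma^2\dot S$. Hence

$$\Xi(t)=\sigma_0^4+O(\epsilon)-4\int_0^t\sigma^2a\,(S-\bar S)\,ds.\tag{2.8}$$

### B. A sum rule for the Goldstone modes

Fix $t$ with $\sigma>0$ on $[0,t]$, and set $a=0$ outside this interval. Equation (2.4) makes sense for all real $k$. For $k>\Lambda$ it describes test modes which do not enter the constraint.

For a time interval $I$, let $U_I$ be the propagator of

$$\dot\beta=ae^{-2i\zeta s}\alpha,\qquad\dot\alpha=ae^{2i\zeta s}\beta,$$

and let $(\beta_I,\alpha_I)$ be the image of $(0,1)$. We omit the subscript for $I=[0,s]$. For real $\zeta=k$,

$$U_I=\begin{pmatrix}\bar\alpha_I&\beta_I\\ \bar\beta_I&\alpha_I\end{pmatrix}\in SU(1,1),\qquad n_k=|\beta|^2,\qquad X-iY=2e^{2iks}\beta\bar\alpha .$$

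For $\zeta=k+i\eta$ with $\eta\ge0$, the ratio $r=e^{2i\zeta s}\beta/\alpha$ obeys

$$\dot r=2i\zeta r+a(1-r^2),\qquad\dot\alpha=ar\alpha.\tag{2.9}$$

It follows that $|r|<1$, and that $u=|r|^2/(1-|r|^2)$ satisfies $\partial_s\ln|\alpha|^2=\partial_s\ln(1+u)+4\eta u$. The function $\mathcal E(\zeta)=\ln|\alpha_{[0,t]}|^2$ is bounded and harmonic in the upper half plane. For $\eta>0$ we therefore have

$$\mathcal E(k+i\eta)=4\eta\int_0^\infty u\,ds=\frac\eta\pi\int_{-\infty}^{\infty}\frac{\ln[1+n_{k'}(t)]}{(k-k')^2+\eta^2}\,dk'.\tag{2.10}$$

As $\eta\to\infty$, $2\eta\,r(i\eta,s)\to a(s)$ boundedly, so $\eta\,\mathcal E(i\eta)\to A$. The same argument applies on any interval, and gives the sum rule [9]

$$\int_0^\infty\ln(1+|\beta_I|^2)\,dk=\frac\pi2\int_Ia^2ds.\tag{2.11}$$

In particular $\mathcal E\le A/\eta$. For $k$ in a compact subset of $(0,\Lambda)$, apply Jensen's inequality to the part of Eq. (2.10) near $k$, and Eq. (2.11) to the rest. This gives

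$$\mathcal E(k+i\eta)\le\ln(1+CW/\eta)+CA\min(\eta,1/\eta).\tag{2.12}$$

Near $k=0$ we use $1+n\le(1+bk^dn)(1+1/bk^d)$, valid for any $b>0$. Take $b=1$ with Jensen's inequality, and then $b=W^{-d/(d+1)}$. For $W,A\le1$ we obtain, respectively,

$$\mathcal E(i\eta)\le C\ln(e+1/\eta),\qquad\int_0^\Lambda\ln(1+n_k)\,dk\le CW^{1/(d+1)}.\tag{2.13}$$

### C. Estimates on solutions of the saddle point equations

A persistent oscillation of $a$ at frequency $\omega_j$ would amplify the modes near $k_j$ exponentially. The first estimate shows that bounded energy forbids this.

**Lemma 1.** *If $\sigma>0$ on $[0,t]$, $W=W(t)\le1$ and $A=A(t)\le1$, then*

$$\Big|\int_0^tae^{i\omega_js}ds\Big|\le C\ln^3(e+Wt)+CA\ln(e+t),\tag{2.14}$$

$$\Big|\int_0^t\sigma^2ae^{i\omega_js}ds\Big|\le C\ln^3(e+t).\tag{2.15}$$

*Proof.* Take $\theta\in[0,t]$ and bisect $[-\theta,2t-\theta]$ repeatedly. The intervals of level $m\ge0$ have length $1/\eta_m$, where $\eta_m=2^m/(2t)$. For real $k$, define

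$$\mu_I=\min(1,|\beta_I|^2),\qquad\Gamma_I=\sum_{I'\subseteq I}\mu_{I'},$$

where the sum runs over dyadic intervals.

We first bound $\mu_I$ for $I=[s_1,s_2]$. Put $\eta=1/|I|$ and $q=ae^{-2iks}$. The point $z=e^{-2iks}r(k+i\eta,s)$ obeys $\dot z=q-\bar qz^2-2\eta z$. The first two terms generate the Möbius action of $U_I(k)$. This is an isometry of the metric $|dz|/(1-|z|^2)$, and it moves the origin a distance $\operatorname{arsinh}|\beta_I|$. The last term has speed $2\eta\sqrt{u(1+u)}$, and $z$ lies within distance $\sqrt u$ of the origin. The triangle inequality gives

$$\operatorname{arsinh}|\beta_I|\le\sqrt{u(s_1)}+\sqrt{u(s_2)}+2\eta\int_I(\sqrt u+u)\,ds .$$

Hence $\mu_I\le C[u(s_1)+u(s_2)+\eta\int_Iu\,ds]$. Summing over one level and averaging over $\theta$ gives at most $C\mathcal E(k+i\eta_m)$, by Eq. (2.10). An interval of level $m$ is contained in $m+1$ dyadic intervals, so

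$$\frac1t\int_0^td\theta\sum_I\Gamma_I\le C\sum_{m\ge0}(m+1)\,\mathcal E(k+i\eta_m).\tag{2.16}$$

Next, let $-$ and $+$ label the earlier and later halves of $I$. Then

$$\alpha_I=\alpha_+\alpha_-+\bar\beta_+\beta_-,\qquad\beta_I=\bar\alpha_+\beta_-+\beta_+\alpha_-.$$

If $\Gamma_I<1$, the first relation gives

$$1+|\alpha_I-1|\le(1+|\alpha_+-1|)(1+|\alpha_--1|)\,e^{(\mu_++\mu_-)/2}.\tag{2.17}$$

On short intervals $\alpha_I-1=O(|I|^2)$. Iteration therefore yields $|\alpha_I-1|\le e^{\Gamma_I/2}-1\le\Gamma_I$.

Set $b_I=\beta_I$ if $\Gamma_I<1$, and $b_I=0$ otherwise. In both cases $|b_I-b_+-b_-|\le2\Gamma_I$. The sum of $b_I$ over level $m$ tends to $\int q\,ds$ as $m\to\infty$. Telescoping over the levels gives

$$\Big|\int_0^t q\,ds\Big|\le1+2\sum_I\Gamma_I .$$

Equations (2.16) and (2.12) at $k=k_j$ now prove Eq. (2.14).

For Eq. (2.15), multiply $b_I$ by the value of $\sigma^2\le S$ at the left end of $I$, extending $\sigma$ by constants outside $[0,t]$. At $k=0$ one has $\beta_I=\sinh\int_Ia$. Thus $\sigma^2$ changes across the earlier half by at most $C\sqrt{\mu_-(0)}$, and each bisection produces an extra error of at most $C[\mu_-(0)+\mu_+(k_j)]$. We sum these errors using Eq. (2.16) also at $k=0$, with Eq. (2.13) and $\mathcal E\le A/\eta$. ∎

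To bound $A$ through the sum rule, we must also control the test modes. Here the self-consistency condition is essential. Define

$$W_*=\max_{s\le t}W(s),\qquad B=\epsilon+\max_{j,\,s\le t}\Big|\int_0^sah_j\,ds'\Big|,\qquad J=\Big\lceil\log_2\frac{(1+t)^3}{\epsilon}\Big\rceil .$$

**Lemma 2.** *If $\sigma>0$ on $[0,t]$ and $W_*,B\le c$, then*

$$A\le C\big(W_*^{1/(d+1)}+B+J^2\epsilon+J^2BA\big).\tag{2.18}$$

*Proof.* By Eqs. (2.11) and (2.13), it suffices to bound $\int_\Lambda^\infty\ln(1+n_\kappa)\,d\kappa$.

*Step 1: very large $\kappa$.* Let $\kappa_*=(1+t)^2/\epsilon$. Write Eq. (2.9) in integral form and integrate the term without $r^2$ by parts. This gives $\sup|r|\le C(1+t)/\kappa+Ct\sup|r|^2$. By continuity in time, $|r|\le C(1+t)/\kappa$ for $\kappa\ge\kappa_*$. This range contributes at most $C\epsilon$.

*Step 2: a comparison vector.* For $\kappa>\Lambda$, define

$$\mathbf L=S\,\mathbf e_z+\Big\langle\frac{(k^2X,\ \kappa kY,\ k^2Z)}{\kappa^2-k^2}\Big\rangle .$$

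Equations (2.4) and (2.5) give

$$\dot{\mathbf L}=\mathsf G_\kappa\mathbf L+\dot S\,(\mathbf e_z-\mathbf e_x).\tag{2.19}$$

We remove most of the source by setting $\mathbf K=\mathbf L-\mathbf V$, with

$$\mathbf V=(S-\bar S)\,\mathbf e_z+\sum_j\frac{\big(k_j^2h_j,\ \tfrac12\kappa\dot h_j,\ 2k_j^2\int_0^sah_j\,ds'\big)}{\kappa^2-k_j^2}.$$

Since $\ddot h_j=-4k_j^2h_j$,

$$\dot{\mathbf K}=\mathsf G_\kappa\mathbf K+F\mathbf e_x,\qquad F=2aV_z-\dot R.\tag{2.20}$$

Here $F$ is a combination, with bounded $\kappa$-dependent coefficients, of $M+1$ functions of time alone. Each has $L^2$ norm at most $C\Phi$, where $\Phi=B\sqrt A+\epsilon$.

Writing $\kappa k=k^2+k(\kappa-k)$ and using Eq. (2.6), we find

$$\mathbf K=\bar S\,\mathbf e_z+\Big\langle\frac{k^2\mathbf P_k}{\kappa^2-k^2}\Big\rangle+O\Big(\frac{\sqrt{W_*}+B}{\kappa}\Big).$$

The weights in the average are positive. Each $\mathbf P_k$ lies in the forward light cone, and its transverse part has length $2\sqrt{n_k(1+n_k)}$. Therefore

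$$K_z-|\mathbf K_\perp|\ge\frac{\bar S}2,\qquad|\mathbf K_\perp|\le\frac{C(\sqrt{W_*}+B)}{\kappa-\Lambda}.\tag{2.21}$$

*Step 3: the effect of the source.* Pass to the frame rotating about $\mathbf e_z$ at frequency $2\kappa$. The propagator $G_I$ of Eq. (2.4) is then the Lorentz transformation associated with $U_I(\kappa)$. On $I=[s_1,s_2]$, Duhamel's formula reads $\mathbf K(s_2)=G_I\mathbf K(s_1)+\mathbf F_I$. Let $\mathbf F_I^0$ be the integral $\mathbf F_I$ with the propagator omitted, so that $|\mathbf F_I^0|=|\int_IFe^{2i\kappa s}ds|$.

Bisect $[0,t]$ exactly $J$ times, so that the smallest intervals have length at most $1/\kappa_*$. On these, put $\mu_I=(\int_I|a|)^2$ and $\mu_I^F=(\int_I|F|)^2$. On the others, put $\mu_I=\min(1,|\beta_I|^2)$ and $\mu_I^F=|\mathbf F_I^0|^2$. Let $\Gamma_I,\Gamma^F_I$ be the sums over dyadic subintervals, and let $\Gamma,\Gamma^F$ be their values for $[0,t]$. Applying Eq. (2.11) and Plancherel's theorem level by level, with Cauchy–Schwarz on the last level, gives

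$$\int_\Lambda^{\kappa_*}\Gamma\,d\kappa\le CJA,\qquad\int_\Lambda^{\kappa_*}\Gamma^Fd\kappa\le CJ\Phi^2.\tag{2.22}$$

Call $I$ good if $\Gamma_I\le1/J$. The smallest intervals are good because $|a|\le C$. Within a good interval, Eq. (2.17) gives $\|G_{I'}-1\|\le C(\sqrt{\mu_{I'}}+\Gamma_{I'})$. Hence

$$\sum_{I'\subseteq I}\|G_{I'}-1\|^2\le C(\Gamma_I+J\Gamma_I^2)\le C/J.\tag{2.23}$$

By Cauchy–Schwarz, any product of such $G_{I'}$ with at most one factor per level has norm at most $C$. The difference $\mathbf d_I=\mathbf F_I-\mathbf F_I^0$ satisfies

$$\mathbf d_I=G_+\mathbf d_-+\mathbf d_++(G_+-1)\mathbf F^0_-,$$

and $|\mathbf d_I|\le C(\mu_I\mu_I^F)^{1/2}$ on the last level. Iterating and using Eq. (2.23), we get $|\mathbf F_I|^2\le C\Gamma_I^F$ for good $I$.

Each level contains at most $J\Gamma$ intervals that are not good. The maximal good intervals therefore partition $[0,t]$ into at most $1+J^2\Gamma$ pieces. The sum $\delta=\sum|\mathbf F_I|$ over these pieces obeys $\delta^2\le C(1+J^2\Gamma)\Gamma^F$. Consequently

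$$\min(\delta,\delta^2)\le C\Gamma^F+CJ\sqrt{\Gamma\,\Gamma^F}.\tag{2.24}$$

*Step 4: comparison.* Let $D$ be the hyperbolic distance between forward timelike rays. With the Minkowski product,

$$dD^2=\frac{(\mathbf K\cdot d\mathbf K)^2}{(\mathbf K\cdot\mathbf K)^2}-\frac{d\mathbf K\cdot d\mathbf K}{\mathbf K\cdot\mathbf K}.$$

On the convex set $K_z-|\mathbf K_\perp|\ge c$, this gives $dD\le C|d\mathbf K|$. For a good interval, $G_I$ and its inverse are bounded. By Eq. (2.21), both $\mathbf K(s_2)$ and $G_I\mathbf K(s_1)$ then lie in such a set, so their distance is at most $C|\mathbf F_I|$. Since every $G_I$ preserves $D$,

$$D(\mathbf P_\kappa(t),\mathbf e_z)\le D(\mathbf K(0),\mathbf e_z)+C\delta+D(\mathbf K(t),\mathbf e_z).$$

The distance on the left satisfies $\cosh^2(D/2)=1+n_\kappa$, and $\ln\cosh D$ is comparable to $\min(D,D^2)$. Using Eq. (2.21) for the two end terms, we obtain

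$$\ln(1+n_\kappa)\le C\ln\Big[1+\frac{C(\sqrt{W_*}+B)^2}{(\kappa-\Lambda)^2}\Big]+C\min(\delta,\delta^2).$$

By Eqs. (2.22) and (2.24), the integral up to $\kappa_*$ is at most $C(\sqrt{W_*}+B+J\Phi^2+J^2\Phi\sqrt A)$. Inserting $\Phi$, and using $\sqrt A\le1+A$ and $\epsilon\le B$, gives Eq. (2.18). ∎

## III. Analytical results

We begin with long times and then turn to the transient.

**Theorem 1.** *For the drive (2.3), there is $c_0>0$ such that for $t\le t_*=\exp(c_0\epsilon^{-1/5})$, with $\ell=\ln(e+\epsilon t)$,*

$$0\le Q(t)\le C\epsilon\ell^3,\qquad|\sigma^2(t)-\sigma_0^2|\le C\epsilon^{1/3}\ell,\tag{3.1}$$

$$\Big|\int_0^tae^{i\omega_js}ds\Big|\le C\ell^3,\qquad A(t)\le C(\epsilon\ell^3)^{1/(d+1)}.\tag{3.2}$$

*In particular, $\rho(t)=\rho(0)+O(\epsilon^{2/15})$ throughout this window.*

*Proof.* Suppose that $\sigma^2\ge\sigma_0^2/2$, $W\le\epsilon^{1/3}$ and $A\le1$ on $[0,t]$, as is true initially. We show that all three inequalities are then strict. By continuity, they hold up to $t_*$.

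Lemma 1 gives $B\le C\epsilon\ln^3(e+t)\le Cc_0^3\epsilon^{2/5}$. Also $J\le Cc_0\epsilon^{-1/5}$, so $J^2B\le Cc_0^5$. For small $c_0$, the last term of Eq. (2.18) can be absorbed on the left. With $w=\epsilon+W_*$, this gives

$$A\le Cw^{1/(d+1)}<1.$$

It follows that $A\ln(e+t)\le A\ln(e+wt)+A\ln(1/w)\le C\ln(e+wt)$. The right side of Eq. (2.14) is thus at most $C\ln^3(e+wt)$, at all times up to $t$.

Equations (2.6) and (2.7), with $|\int a\ddot R\,|\le\epsilon\sqrt A$, now give $w\le C\epsilon\ln^3(e+wt)$. Hence $w/\epsilon\le C[\ell+\ln(w/\epsilon)]^3$, and so $w\le C\epsilon\ell^3\le C\epsilon^{2/5}$. This improves the assumption on $W$, and proves the bound on $Q$ and Eq. (3.2).

It remains to control $\sigma$. The quantity $\Xi$ is the product of the two factors $S-\langle Z\pm X\rangle$, the first of which is $\sigma^2$. We have $1-(Z\pm X)\le\min(1,2\sqrt{n_k})$. Splitting the average at $k=w^{1/3}$ and using Cauchy–Schwarz shows that each factor is at most $\sigma_0^2+Cw^{1/3}$.

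By Eqs. (2.8) and (2.15), their product is $\sigma_0^4+O(\epsilon\ln^3(e+t))$. Each factor is therefore $\sigma_0^2+O(\epsilon^{1/3}\ell)$. This proves Eq. (3.1) and improves the remaining assumption. ∎

Now take $S=\bar S+\epsilon\cos\omega t$ with $0<\omega<2\Lambda$. We measure synchronization by the response at the drive frequency,

$$\chi(t)=\frac{\int_0^t(\dot\rho/\rho)\,e^{i\omega s}ds}{\int_0^t(\dot g/g)\,e^{i\omega s}ds}.\tag{3.3}$$

The denominator equals $(i\epsilon\omega t/2\bar S)[1+O(\epsilon+1/t)]$. Equation (3.2) therefore gives

$$\Big|\chi(t)-\frac12\Big|\le\frac{C\ln^3(e+\epsilon t)}{\epsilon t},\qquad \epsilon^{-1}\le t\le t_*.\tag{3.4}$$

The limiting value is independent of dimension, cutoff, coupling and frequency. Since $A\le1$, the whole waveform also locks for $t\gg\epsilon^{-2}$: the relation $\dot\rho/\rho=\dot g/2g$ holds with relative mean square error $O(1/\epsilon^2t)$.

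The protocol $g=g_i+(g_f-g_i)\sin^2(\omega t/2)$ of Ref. [3] is covered on a shorter window. It has

$$S=\frac{1}{\sqrt{g_ig_f}}\Big(1+2\sum_{j\ge1}\xi^j\cos j\omega t\Big),\qquad \xi=\frac{\sqrt{g_f}-\sqrt{g_i}}{\sqrt{g_f}+\sqrt{g_i}}.$$

Suppose $M\ge1$ harmonics lie below $2\Lambda$, and put the others into $R$. With $\epsilon=2\bar S|\xi|$, Theorem 1 and Eq. (3.4) then hold for $t\le c\,\epsilon^{-2M}$, which is far beyond $1/\epsilon$.

The logarithm in the heating bound cannot be replaced by a constant.

**Theorem 2.** *For $S=\bar S+\epsilon\cos\omega t$ with $0<\omega<2\Lambda$, and $\epsilon^{-3}\le t\le t_*$,*

$$\max_{s\le t}Q(s)\ge c\,\epsilon\sqrt{\ln t}.\tag{3.5}$$

*Proof.* Let $k_0=\omega/2$ and $\varphi(k)=\max[0,1-(k-k_0)^2/b^2]$, with $b$ small enough that the support lies inside $(0,\Lambda)$. Define

$$\check\alpha(x,s)=\int\frac{dk}{\sqrt\pi}\,\varphi\,\alpha\,e^{-2ikx},\qquad\check\beta(x,s)=\int\frac{dk}{\sqrt\pi}\,\varphi\,\beta\,e^{2ik(s-x)}.$$

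Put $\mathcal N(s)=\int|\check\beta|^2dx=\int\varphi^2n_k\,dk$, and let $\bar{\mathcal N}(s)$ be its mean over $[0,s]$. By Theorem 1 and Eq. (2.6), $\mathcal N\le CQ$.

The equations $\partial_s\check\alpha=a\check\beta$ and $(\partial_s+\partial_x)\check\beta=a\check\alpha$ give $\partial_s\int x(|\check\beta|^2-|\check\alpha|^2)\,dx=\mathcal N$. This moment vanishes at $s=0$. We obtain an identity of Christoffel–Darboux type,

$$s(\mathcal N-\bar{\mathcal N})=\int\big[(s-x)|\check\beta|^2+x|\check\alpha|^2\big]dx.\tag{3.6}$$

To bound the negative part of the integrand, deform the support of $\varphi$ into the two upper sides of a triangle in the complex plane. There $|\varphi|\le C\eta$, and $1\le|\alpha|^2\le C/\eta$ by Eq. (2.12). Also $|\beta(\bar\zeta)|\le|\alpha(\zeta)|$, by the maximum principle for the bounded analytic function $\overline{\beta(\bar\zeta)}/\alpha(\zeta)$. Hence

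$$|\check\alpha|\le C(1-x)^{-3/2}\quad(x<0),\qquad|\check\beta|\le C(1+x-s)^{-3/2}\quad(x>s).$$

The negative part of Eq. (3.6) is therefore bounded. Setting $\Delta=\mathcal N-\bar{\mathcal N}+C_1/s$ with $C_1$ large, we get

$$\int_{x<s/2}|\check\beta|^2dx+\int_{x>s/2}|\check\alpha|^2dx+\frac1s\le2\Delta .$$

Define $\check\gamma$ like $\check\alpha$, with $\alpha$ replaced by $n_k/\bar\alpha=\alpha-1/\bar\alpha$. Then $\int|\check\gamma|^2dx\le\mathcal N$. The same deformation, applied to $1/\alpha$, gives $|\check\gamma-\check\alpha|\le C(1+x)^{-2}$ for $x>0$. Splitting the following integral at $x=s/2$, we find for $s\ge1$

$$\Big|\int\varphi^2\,r\,n_k\,dk\Big|=\Big|\int\check\beta\,\overline{\check\gamma}\,dx\Big|\le C\sqrt{\mathcal N\Delta}.\tag{3.7}$$

We now show that the constraint forces the left side to be at least of order $\epsilon$ on average. Let $\psi=\varphi^2(k_0/k)^{d-1}$ and

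$$H=\Big\langle(1-\psi)\,\frac{k^2X+ik_0kY}{k_0^2-k^2}\Big\rangle .$$

This is bounded, by Eq. (2.6) and $\psi(k_0)=1$. Equations (2.4) and (2.5) give

$$\partial_s(e^{i\omega s}H)=e^{i\omega s}\big[2\langle\psi kY\rangle-\dot S+O(|a|)\big].\tag{3.8}$$

Here $\langle\psi kY\rangle$ is a constant multiple of $\mathrm{Im}\int\varphi^2r(1+n_k)\,dk$. The part $\int\varphi^2r\,dk$ is bounded in $L^2(ds)$, because on the deformed contour $\int|r|^2ds\le A/4\eta^2$ by Eq. (2.10).

Integrate Eq. (3.8) over $[T,2T]\subset[1,t]$, and use $A\le1$ and Eq. (3.7). The result is

$$\int_T^{2T}\sqrt{\mathcal N\Delta}\,ds\ge c\,\epsilon T-C\sqrt T .$$

Let $\mathcal N_*=\max_{s\le t}\mathcal N$. For $T\ge C\epsilon^{-2}$, Cauchy–Schwarz gives $\int_T^{2T}\Delta\,ds/s\ge c\,\epsilon^2/\mathcal N_*$. There are at least $c\ln t$ disjoint intervals of this kind. Since $\Delta/s=d\bar{\mathcal N}/ds+C_1/s^2$, summing over them yields

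$$\mathcal N_*+C\epsilon^2\ge \frac{c\,\epsilon^2\ln t}{\mathcal N_*},$$

which implies Eq. (3.5). ∎

The transient is governed by the function

$$\mathcal D(\nu)=\bar S+\Big\langle\frac{4k^2}{\nu^2-4k^2}\Big\rangle ,$$

with real $\nu$ approached from above. For $d=3$ and $0<\omega<2\Lambda$,

$$\mathcal D(\omega)=\bar S-S_c-\frac{\omega^2}{32\pi^2}\Big[\ln\Big(\frac{4\Lambda^2}{\omega^2}-1\Big)+i\pi\Big].$$

**Theorem 3.** *Let $S=\bar S+\epsilon\cos\omega t$, and let $\epsilon\to0$ with $\tau=\epsilon t>0$ fixed. For $0<\omega<2\Lambda$ and $\tau\le c$,*

$$\chi=\frac12-\frac{\bar S}{2\mathcal D(\omega)}+O(\tau^2)+o(1),\qquad\frac{Q}{\epsilon^2t}=\frac{\omega^3}{8}\,\mathrm{Im}\frac1{\mathcal D(\omega)}+O(\tau^2)+o(1).\tag{3.9}$$

*For $\omega>2\Lambda$, the formula for $\chi$ holds for every fixed $\tau$, without the $O(\tau^2)$ term.*

*Proof.* In the upper half plane, $\mathcal D/\nu=(\bar S-S_c)/\nu+\langle\nu/(\nu^2-4k^2)\rangle$ has negative imaginary part. On the real axis, $\mathcal D$ is positive at zero and non-real for $0<|\nu|<2\Lambda$. It diverges at $\pm2\Lambda$, exceeds $\bar S$ beyond, and tends to $\bar S$ at infinity. Thus $1/\mathcal D$ is bounded and continuous in the closed upper half plane. It defines a causal operator $\mathcal D^{-1}$, bounded on $L^2(0,t)$ uniformly in $t$.

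Inserting $Y(t)=-2\int_0^t\sin[2k(t-s)]\,aZ\,ds$ into Eq. (2.5) gives $a=\mathcal D^{-1}(\dot S/2+\mathcal R)$, where

$$\mathcal R=-(S-\bar S)a+4\int_0^t\big\langle k\sin[2k(t-s)]\,n_k(s)\big\rangle\,a(s)\,ds .$$

While $tA\le1$, we have $\int|a|\le1$, so $\sigma>0$ and $n_k\le C$. Equation (2.11) then gives $\langle kn_k\rangle\le CA$, and hence $\|\mathcal R\|_2\le C(\epsilon+tA)\sqrt A$. By continuity, $A\le C\epsilon^2t$ for $\tau\le c$, and

$$\|a-\mathcal D^{-1}\dot S/2\|_2\le C(\epsilon+\tau^2)\,\epsilon\sqrt t.$$

By Plancherel's theorem and continuity of $1/\mathcal D$, the operator $\mathcal D^{-1}$ multiplies $e^{\mp i\omega s}$ by $1/\mathcal D(\pm\omega)$, up to $o(\sqrt t)$ in $L^2(0,t)$. Therefore

$$\int_0^tae^{i\omega s}ds=-\frac{i\omega\tau}{4}\Big[\frac1{\mathcal D(\omega)}+O(\tau^2)+o(1)\Big].$$

Equations (3.3) and (2.7), with $W\le CA$, give Eq. (3.9).

For $\omega>2\Lambda$, suppose $W\le\epsilon$ and $\sigma>0$ so far. Then $|a|\le C\sqrt\epsilon$, and Eq. (2.8) gives $\sigma^2\ge\Xi/S\ge c$. Equation (2.19) at $\kappa=\omega/2$ reads $\partial_s[e^{i\omega s}(L_x+iL_y)]=e^{i\omega s}(2aL_z-\dot S)$. Here $L_z=\mathcal D(\omega)+O(\epsilon)$ and $|\mathbf L_\perp|\le C\sqrt W$, so

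$$2\mathcal D(\omega)\int_0^tae^{i\omega s}ds=\int_0^t\dot Se^{i\omega s}ds+O\Big(\sqrt W+\epsilon\int_0^t|a|\,ds\Big).\tag{3.10}$$

Now $\mathcal D(\omega)$ is real, and the first term on the right has real part $O(\epsilon)$. Equations (2.6) and (2.7) give $W\le C\epsilon^2+C\epsilon\int_0^t(\epsilon^2+W)\,ds$. By Gronwall's inequality, $W=O(\epsilon^2)$ at fixed $\tau$, so the assumptions persist. The error in Eq. (3.10) is then $O(\epsilon)$, which proves the claim. ∎

Equations (3.4) and (3.9) locate the crossover at $t\sim1/\epsilon$. Theorem 3 also shows that no such crossover occurs for $\omega>2\Lambda$. As $\omega\to0$, the transient response tends to $-S_c/[2(\bar S-S_c)]$, the negative value given by the equilibrium law $\rho^2=1-g/g_c$. The late response is $+1/2$. For a slow drive, the oscillation of the magnetization therefore reverses its phase.

## IV. Discussion

The results have a simple interpretation. At first, the condensate takes up part of the modulation of $S$ in the constraint, and its motion pumps Goldstone pairs at the golden-rule rate. After a time $1/\epsilon$, the pairs carry the modulation themselves. The rescaled condensate $\sigma$ then nearly stops oscillating, which switches off the pump. Theorem 2 shows that maintaining this cancellation costs energy, and Theorem 1 shows that the cost grows only as a power of $\ln t$.

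These results are compatible with the eventual loss of order reported in Ref. [4], but we have not proved an upper bound on the lifetime. The powers $1/2$ and $3$ of the logarithm do not match, and we do not claim that the exponent $1/5$ is optimal. The admissible amplitude depends on the frequencies and on the distance from $g_c$. Drives with harmonics above $2\Lambda$ are controlled only while those harmonics fit into $R$. The positivity in Eq. (2.21) relies on the hard constraint. The soft-spin model can have an isolated mode above the band [7], and is not covered.

We have also taken $N$ and the volume to infinity first. In a spin system at finite $N$, scattering will remove quanta from the resonant shell and restore faster heating [5]. We expect the screened regime to be visible when $1/\epsilon$ is short compared with that scattering time. Its signatures would be a collapse of the absorbed power and, at low frequency, a phase reversal of the magnetization, both after a time inversely proportional to the drive amplitude.
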